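\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rest}{{\restriction}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbf V}
\newcommand{\LL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\W}[1]{(\mathrm W_{#1})}
\newcommand{\D}[1]{(\mathrm D_{#1})}
\newcommand{\CRS}{(\mathrm C_{R,S})}
\newcommand{\pf}{\noindent{\sc proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{The Whitehead Problem Depends on the Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Whitehead problems for the rings $\ZZ$, $\QQ[x]$,
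$\ZZ_{(p)}$ and $\FF_p[x]$ ($p$ prime) are mutually independent: every pattern
of answers is consistent with ZFC. For countable principal ideal domains $R$
and $S$, where $R$ has finite residue fields, we identify the algebraic
condition which is necessary and sufficient for the existence of a non-free
Whitehead module to transfer from $R$ to $S$.
\end{abstract}

\section{Introduction}

All groups in this paper are abelian, and ``ring'' means a countable principal
ideal domain which is not a field. An $R$-module $M$ is a {\it Whitehead
module} if $\Ext_R(M,R)=0$. For each ring $R$ consider the statement

\begin{quote}
$\W R$ there is a non-free Whitehead $R$-module.
\end{quote}

Shelah proved that $\W\ZZ$ is undecidable in ZFC (\cite{Sh74}, \cite{Sh75}).
The same is true for every ring, and the usual hypotheses decide all these
statements in the same way:

\begin{itemize}
\item if $\VV=\LL$, then $\W R$ fails for every $R$;
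\item under a uniformization principle consistent with GCH, $\W R$ holds for
every $R$.
\end{itemize}

\noindent (These results are in \cite{BFS} and \cite{ES91} respectively.
Uncountable domains can behave differently \cite{ES02}. For background we refer
to \cite{EM}.)

It is natural to suspect that the ring is irrelevant, and that Whitehead's
problem is a question of pure set theory. In cardinality $\aleph_1$ a theorem of
Shelah \cite{Sh80} supports this:

\begin{quote}
non-free Whitehead groups of cardinality $\aleph_1$ exist exactly when
2-uniformization holds for some ladder system on a stationary subset of
$\omega_1$.
\end{quote}

\noindent (Further equivalences of this kind are proved in \cite{EMS} and
\cite{PS}.) Here the integers have disappeared. What remains concerns sequences
of bits modulo finite changes, that is, $\FF_2[[x]]/\FF_2[x]$. For arbitrary
cardinals, Eklof and Shelah \cite{ES94} found a combinatorial equivalent of
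$\W\ZZ$ in terms of $\lambda$-systems. Their principle, however, still involves
primes and linear equations over $\ZZ$.

We shall show that the arithmetic cannot be removed. Let $\mathcal R$ consist of
$\ZZ$, $\QQ[x]$, and, for all primes $p$, the rings $\FF_p[x]$ and the
localizations $\ZZ_{(p)}$.

\begin{theorem}\label{main}
Assume $\VV=\LL$, and let $\mathcal T$ be any subset of $\mathcal R$. There is
a c.c.c.\ extension in which, for $R\in\mathcal R$,
\[
\W R\mbox{ holds if and only if }R\in\mathcal T .
\]
For $R\in\mathcal T$ there is a witness of cardinality $\aleph_3$. Moreover, in
this extension every group $G$ with $\Ext(G,\ZZ^{(\omega)})=0$ is free.
\end{theorem}

For example, all Whitehead groups, of every cardinality, may be free while there
is a non-free Whitehead $\FF_2[x]$-module, and the reverse is also possible. By
the last clause, the existence of a non-free Whitehead group does not imply that
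of a non-free $\aleph_1$-coseparable group.

This raises the question of which implications do hold. Code rings by reals, and
say that $R$ {\it entails} $S$ if $\W R\rightarrow\W S$ is true in every generic
extension of every model $\LL[a]$, $a\subseteq\omega$, which contains $R$ and
$S$. For explicitly defined rings, failure of entailment shows that the
implication is not provable in ZFC. All the entailments below come from
theorems of ZFC. In section 2 we attach to each ring certain countable
topological groups, said to be of {\it type $R$}, and define an algebraic
relation of {\it covering} between such groups. The relevant condition is

\begin{quote}
$\CRS$ every group of type $R$ covers some group of type $S$.
\end{quote}

Call a ring which contains a field {\it small} if one of its residue fields has
finite degree over the prime field.

\begin{theorem}\label{class}
Let $R$ and $S$ be rings.
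\begin{enumerate}
\item[(a)] If all residue fields of $R$ are finite, then $R$ entails $S$ if and
only if $\CRS$ holds.
\item[(b)] If $R$ and $S$ are subrings of $\QQ$, then $R$ entails $S$ if and
only if $R=S$.
\item[(c)] If $R$ and $S$ contain fields, then $R$ entails $S$ if and only if
they have the same characteristic and either $S$ is small or $R$ is not.
\end{enumerate}
\end{theorem}

Thus the subrings of $\QQ$ give $2^{\aleph_0}$ pairwise incomparable Whitehead
problems, while the rings containing a field give exactly two in each
characteristic.

The proof has four steps. First we isolate a principle $\D A$, about writing
functions of three variables as sums, which implies $\W R$ when $A$ has type
$R$. Next we force $\D A$ for all $A$ in a given family. The third step is the
main one: if this forcing makes a non-free $S$-module Whitehead, then we can
extract from the names for a splitting enough continuous homomorphisms to cover
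a group of type $S$. The last step is a converse in ZFC. In an Appendix we show
that $\aleph_3$ cannot be lowered in Theorem \ref{main}.

Several ingredients come from earlier work. Lemmas \ref{build} and \ref{analyse}
are versions, for arbitrary rings, of the two directions of the equivalence in
\cite{ES94}. The indexing by tuples with one truncated coordinate is that of
Shelah's $\aleph_n$-free constructions \cite{Sh07}, and the proof of Corollary
\ref{DtoW} is Kuratowski's free set argument. The description of $\Ext$ as a
completion modulo a dense subgroup is classical; maps between such quotients
which have continuous lifts are studied in \cite{BLP}. Lemma \ref{pex} is a form
of Pexider's functional equation, and the passage from sums in one group to sums
in another resembles the share conversion of \cite{CDI}.

Two questions are left open. Our models have $2^{\aleph_0}=\aleph_4$, and we do
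not know whether the same independence is possible under GCH. Also, $\CRS$ is
necessary for entailment for all $R$, but we have no exact criterion outside the
cases of Theorem \ref{class}.

\section{Preliminaries}

\begin{definition}
(1) A {\em filtered group} is a countable group $A$ with subgroups
$A=A_0\supseteq A_1\supseteq\cdots$ whose intersection is $0$. These form a base
at $0$ for a topology. The completion is denoted $\hat A$, and the closure in
$\hat A$ of a subgroup $C$ is denoted $\hat C$. We identify $\hat A/\hat A_m$
with $A/A_m$. If $C$ is closed in $A$, then $A/C$ is filtered by the images of
the $A_m$, and its completion is $\hat A/\hat C$.

(2) Let $\cA$ be a countable set of filtered groups. A subgroup $C$ of a
filtered group $B$ is {\em accessible} (from $\cA$) if there are closed
subgroups
\[
0=C_0\subseteq C_1\subseteq\dots\subseteq C_l=C
\]
such that each $C_{i+1}/C_i$ is the closure of the range of a continuous group
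homomorphism $A_m\rightarrow B/C_i$, for some $A\in\cA$ and $m\in\omega$. We say
that $\cA$ {\em covers} $B$ if some open subgroup of $B$ is accessible, and that
$A$ covers $B$ if $\{A\}$ does.

(3) An {\em $R$-tower} $H$ is a strictly increasing sequence
$R^r=H_0\subset H_1\subset\cdots$ of finitely generated submodules of $Q^r$,
where $Q$ is the quotient field of $R$. Let $Y$ be $R$ or $R^{(\omega)}$.
Restriction identifies $\Hom_R(H_m,Y)$ with a submodule of $\Hom_R(H_0,Y)=Y^r$.
Put
\[
B(H,Y)=\Hom_R(H_0,Y)\Big/\bigcap_m\Hom_R(H_m,Y),
\]
filtered by the images of the $\Hom_R(H_m,Y)$. The groups of {\em type $R$} are
those of the form $B(H,R)$.
\end{definition}

The unions $H_\infty$ of towers are, up to isomorphism, the non-free
torsion-free modules of finite rank. For $B=B(H,Y)$ we have
\begin{equation}\label{graded}
B_m/B_{m+1}\cong\Ext_R(H_{m+1}/H_m,Y)\cong (H_{m+1}/H_m)\otimes_RY\neq0,
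\end{equation}
so $B$ is not discrete. For example, if $q_0,q_1,\ldots$ are non-zero non-units,
then $R$, filtered by the ideals $q_0\cdots q_{m-1}R$, has type $R$.

The statements ``$\cA$ covers $B$'' and ``$\cA$ covers some group of type $S$''
are $\Sigma^1_1$, and $\CRS$ is $\Pi^1_2$. By Shoenfield's theorem all three are
absolute between the universes which we consider.

We use the following standard results of Pontryagin, Shelah and Jensen. (See
\cite{Sh75} and \cite[Chaps.\ IV, VI, XII]{EM}.)

\begin{theorem}\label{known}
(i) A countable torsion-free module is free if its submodules of finite rank are
free.

(ii) Let $M$ be a non-free module of uncountable cardinality $\lambda$ whose
submodules of smaller cardinality are free. Then $\lambda$ is regular, and every
$\lambda$-filtration of $M$ has a subfiltration $(M_\alpha)$ for which
$E=\{\alpha:M_{\alpha+1}/M_\alpha\mbox{ is not free}\}$ is stationary.

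(iii) If in addition $\diamondsuit_\lambda(E)$ holds, $Y$ is countable, and
$\Ext(M_{\alpha+1}/M_\alpha,Y)\neq0$ for all $\alpha\in E$, then
$\Ext(M,Y)\neq0$.

(iv) If $\lambda$ is regular and uncountable and $\VV=\LL[x]$ with
$x\subseteq\lambda$, then $\diamondsuit_\lambda(E)$ holds for every stationary
$E\subseteq\lambda$.
\end{theorem}

A {\it presentation} is an injective homomorphism
$\partial:R^{(I)}\rightarrow R^{(J)}$ with torsion-free cokernel $M$. We view it
as a matrix with rows indexed by $I$ and columns by $J$. Identify $Y^I$ with
$\Hom_R(R^{(I)},Y)$ and give it the product of the discrete topologies. Then
$\Ext(M,Y)=0$ if and only if every $\varphi\in Y^I$ has the form $h\partial$
with $h\in Y^J$.

\begin{lemma}\label{T}
Let $\partial$ present a module $M$ which has a non-free submodule of finite
rank, and let $Y$ be $R$ or $R^{(\omega)}$. There are a tower $H$ and, for
$B=B(H,Y)$, a homomorphism $T:Y^I\rightarrow\hat B$ such that:
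\begin{enumerate}
\item[(i)] for each $m$, the class of $T\varphi$ modulo $B_m$ is represented by
a fixed $R$-linear function of finitely many coordinates of $\varphi$;
\item[(ii)] $T(h\partial)\in B$ for all $h\in Y^J$;
\item[(iii)] $T$ is an open map.
\end{enumerate}
\end{lemma}

\pf Choose $H$ so that $H_\infty$ is a pure submodule of $M$. Let
$\pi:R^{(J)}\rightarrow M$ be the quotient map, and choose homomorphic sections
$s_m:H_m\rightarrow R^{(J)}$. Define $\kappa_m:H_0\rightarrow R^{(I)}$ by
$\partial\kappa_m=s_0-s_m\rest H_0$. Since $\kappa_{m+1}-\kappa_m$ extends to
$H_m$, the limit $T\varphi=\lim_m\varphi\kappa_m$ exists and is congruent to
$\varphi\kappa_m$ modulo $B_m$. This gives (i). Also $T(h\partial)=hs_0$, which
gives (ii).

Let $I_0\subseteq I$ be finite. The pure closure $F$ of
$\partial R^{(I_0)}+s_0H_0$ is a finitely generated summand of $R^{(J)}$, and
$\pi F\subseteq H_{m_0}$ for some $m_0$. Given $b:H_{m_0}\rightarrow Y$, extend
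$b\pi\rest F$ to $h\in Y^J$. Then $h\partial$ vanishes on $I_0$ and
$T(h\partial)=b$.

Now take finite sets $I_0\subseteq I_1\subseteq\cdots$ whose union $I'$ contains
all the coordinates on which $T$ depends, and corresponding integers
$m_0<m_1<\cdots$. Every element of $\hat B_{m_0}$ is a sum $\sum b_i$ with
$b_i\in B_{m_i}$. Write $b_i=T\varphi_i$, where $\varphi_i$ vanishes on $I_i$
and off $I'$. Then $\sum\varphi_i$ converges, vanishes on $I_0$, and is mapped
to $\sum b_i$. This proves (iii). \fin

In particular $T$ has uncountable range, so $\Ext(M,Y)\neq0$ by (ii). Since also
$\Ext(R/qR,Y)=Y/qY$, a module with $\Ext(M,Y)=0$ is torsion-free and
$\aleph_1$-free.

A {\it model} will be an elementary submodel of $\mathcal H(\chi)$, for a large
regular $\chi$, which contains the rings under discussion. For a set $U$, let
$\partial_U$ result from $\partial$ by deleting the rows and columns with
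indices in $U$. Suppose that $\partial$ belongs to a model $N$. Then
$R^{(J)}\cap N=R^{(J\cap N)}$, we have $\partial x\in N$ if and only if
$x\in N$, and $M\cap N$ is pure in $M$. Hence the rows and columns in $N$ present
$M\cap N$, and $\partial_N$ presents $M/(M\cap N)$.

\begin{lemma}\label{three}
Let $\partial$ present a non-free $\aleph_1$-free module of cardinality at most
$\aleph_3$. For every $z$ there are models $N_1,N_2,N_3$ containing $z$, not
necessarily distinct, such that for $U=N_1\cup N_2\cup N_3$ the matrix
$\partial_U$ presents a module with a non-free submodule of finite rank.
\end{lemma}

\pf Let $M'$ be a non-free submodule of $M$ of least cardinality $\aleph_i$.
Take a continuous chain of models $N^\alpha$ ($\alpha<\omega_i$) of cardinality
$\aleph_{i-1}$, containing $z$ and $\partial$, whose union includes $M'$. Some
quotient $(M'\cap N^{\alpha+1})/(M'\cap N^\alpha)$ is not free. Let
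$N_1=N^\alpha$. The module presented by $\partial_{N_1}$ has a non-free
submodule of cardinality less than $\aleph_i$. If it has no countable one,
repeat the step with $\partial_{N_1}$. After at most three steps Theorem
\ref{known}(i) applies. \fin

\section{(D) implies (W)}

All our Whitehead modules come from the next lemma.

\begin{lemma}\label{build}
Suppose that for each $\zeta$ in a set $Z$ we have an $R$-tower $H^\zeta$, an
integer $n_\zeta$, and objects $t(\zeta,k,m)$ ($1\leq k\leq n_\zeta$,
$m\in\omega$). Assume that $t=t(\zeta,k,m)$ determines $H^\zeta_m$, which we
also call $H_t$. Put $B^\zeta=B(H^\zeta,R)$, and suppose that:
\begin{enumerate}
\item[(a)] for every $z$ there are $\zeta\in Z$ and models $N_k$
($1\leq k\leq n_\zeta$) containing $z$ such that $\zeta\notin N_k$ and
$t(\zeta,k,m)\in N_k$ for all $m$;
\item[(b)] for any $c_\zeta\in\hat B^\zeta$ ($\zeta\in Z$) there are
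$f(t)\in\Hom_R(H_t,R)$ such that
$c_\zeta-\sum_{k,m}f(t(\zeta,k,m))\in B^\zeta$ for all $\zeta$.
\end{enumerate}
Then there is a non-free Whitehead $R$-module of cardinality $|Z|$.
\end{lemma}

\pf Let $F=\bigoplus_{\zeta,m}H^\zeta_m$ and $F'=\bigoplus_tH_t$. We use
subscripts to show in which summand an element is placed. Let $M$ be the
cokernel of the injection $\partial:F\rightarrow F\oplus F'$ given by
\[
\partial x_{\zeta,m}=x_{\zeta,m}-x_{\zeta,m+1}+\sum_kx_{t(\zeta,k,m)}
\qquad(x\in H^\zeta_m).
\]
Given $\varphi:F\rightarrow R$ with components $\varphi_{\zeta,m}$, apply (b) to
$c_\zeta=\sum_m\varphi_{\zeta,m}$. Let $b_\zeta\in\Hom_R(H_0^\zeta,R)$ represent
the difference in (b). Then
\[
h_{\zeta,m}=b_\zeta+\sum_{j<m}\Big(\sum_kf(t(\zeta,k,j))-\varphi_{\zeta,j}\Big)
\]
is zero modulo $B_m^\zeta$, so it lies in $\Hom_R(H^\zeta_m,R)$. The
$h_{\zeta,m}$ and the $f(t)$ are the components of a homomorphism $h$ with
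$h\partial=\varphi$. So $M$ is a Whitehead module.

Suppose $M$ is free, and apply (a) with $z$ coding $\partial$ and a basis of
$M$. Each $M\cap N_k$ is spanned by part of the basis, so
$M'=M/\sum_k(M\cap N_k)$ is free. The maps $x\mapsto x_{\zeta,m}$ cohere to a
homomorphism $H^\zeta_\infty\rightarrow M'$. It has a left inverse, which sends
$x_{\zeta,m}$ to $x$ and kills all other summands. (This kills $M\cap N_k$
because $\zeta\notin N_k$.) So $H^\zeta_\infty$ is free, a contradiction. \fin

Fix $X\subseteq{}^\omega2$ of cardinality $\aleph_3$. A {\it point} is a triple
$\zeta=(\zeta(1),\zeta(2),\zeta(3))\in X^3$. Let $\zeta[k,m]$ result from
$\zeta$ by replacing $\zeta(k)$ with $\zeta(k)\rest m$. We call it a {\it node}
of $\zeta$ of {\it level} $m$. The three {\it faces} of $\zeta$ are the sets
$\{\zeta[k,m]:m\in\omega\}$. Distinct points have only finitely many common
nodes. For a filtered group $A$, our principle is:

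\begin{quote}
$\D A$ for every $c:X^3\rightarrow\hat A$ there is a function $f$, taking points
into $A$ and nodes of level $m$ into $A_m$, such that for every point $\zeta$
\begin{equation}\label{eq}
c(\zeta)=f(\zeta)+\sum_{k=1}^3\sum_{m\in\omega}f(\zeta[k,m]).
\end{equation}
\end{quote}

\begin{corollary}\label{DtoW}
If $A$ has type $R$ and $\D A$ holds, then there is a non-free Whitehead
$R$-module of cardinality $\aleph_3$.
\end{corollary}

\pf Apply Lemma \ref{build} with $t(\zeta,k,m)=\zeta[k,m]$. Only (a) needs
proof. Let $X_3=X$. For $k=3,2,1$ in turn choose a model $N_k$ of cardinality
$\aleph_{k-1}$, containing $z$ and the $\zeta(j)$ for $j>k$, such that
$X_{k-1}=X_k\cap N_k$ has cardinality $\aleph_{k-1}$; then choose
$\zeta(k)\in X_k\setminus N_k$. We have $\zeta(j)\in N_k$ exactly when
$j\neq k$. \fin

\section{(D) is consistent}

For $c:X^3\rightarrow\hat A$, let $Q(A,c)$ consist of the finite functions $q$
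which extend to a function $f$, taking points into $A$ and nodes of level $m$
into $A_m$, that satisfies (\ref{eq}) for every point in $\dom(q)$. Larger
functions are stronger conditions.

\begin{definition}
An {\em $\cA$-iteration} is a finite support iteration, of non-zero length,
whose $\xi$th iterand is Cohen forcing ${\rm Fn}(\omega_3,\omega)$ if $\xi$ is
zero or a limit, and has the form $Q(A^\xi,\dot c_\xi)$ if $\xi$ is a successor.
The sequence of groups $A^\xi\in\cA$ belongs to the ground model.
\end{definition}

Fix such an iteration. Its {\it variables of stage $\xi$} are the elements of
$\omega_3$, or the points and nodes, according to the case, tagged with $\xi$.
From now on points, nodes and faces carry their stage. Let $\Omega_\xi$ be the
set of variables of stage less than $\xi$. A generic filter amounts to a
function $g$ on all the variables. An {\it assignment} is a finite function on
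variables with values of the appropriate kind, and its {\it points} are the
points in its domain.

We define the following notions by recursion on the stage, simultaneously with
the proof of Lemma \ref{dense}. For each point $\zeta$ of stage $\xi$ and each
$m$, fix a maximal antichain in the iteration up to $\xi$ which consists of
tight assignments deciding $c_\xi(\zeta)$ modulo $A^\xi_m$. Call its members
{\it certificates} for $(\zeta,m)$. An assignment $t$ {\it verifies $\zeta$ to
depth $m$} if its domain contains $\zeta$ and all nodes of $\zeta$ of level
$<m$, it includes a certificate for $(\zeta,m)$, and with these values
(\ref{eq}) holds modulo $A^\xi_m$.

\begin{itemize}
\item $t$ is {\it tight} if for each stage there is an $m$, the {\it depth} of
$t$ at that stage, such that $t$ verifies all its points of that stage to depth
$m$, their nodes of level $\geq m$ are outside $\dom(t)$, and no two of them
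share a node of level $\geq m$.
\item $t$ is {\it triangular} if its points can be linearly ordered so that for
each of them, say $\zeta$, there are $k$ and $m$ with the following properties:
$t$ verifies $\zeta$ to depth $m$, and the {\it tail}
$\{\zeta[k,j]:j\geq m\}$ contains no element of $\dom(t)$ and no node of an
earlier point.
\end{itemize}

\noindent Clearly tight assignments are triangular.

\begin{lemma}\label{dense}
Triangular assignments are conditions, and the tight ones are dense. The generic
function $g$ is total and satisfies (\ref{eq}) for $c_\xi$ at each successor
stage $\xi$.
\end{lemma}

\pf Let $t$ be triangular, and work in an extension by a generic containing
$t\rest\Omega_\xi$. Give the value $0$ to the unassigned nodes of stage $\xi$
outside the chosen tails, and treat the points of stage $\xi$ in order. When we
reach $\zeta$, its tail has no values yet, and all its other nodes do. The error
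in (\ref{eq}) lies in $\hat A^\xi_m$, so it is a sum $\sum_{j\geq m}a_j$ with
$a_j\in A^\xi_j$. Use the $a_j$ as values on the tail. Thus $t\rest\Omega_\xi$
forces that the stage $\xi$ part of $t$ is a condition.

For density, let $q\in Q(A,c)$ be witnessed by $f$, and suppose that finitely
many more variables are to be included. Choose $m$ above the levels of all the
nodes mentioned, and of all nodes shared by two of the points mentioned. Change
$f$ at the new points so that (\ref{eq}) holds there modulo $A_m$. Restrict $f$
to the variables mentioned, together with the nodes of level $<m$ of the points
mentioned. By the first paragraph this is a condition extending $q$. In the
iteration, strengthen the part below $\xi$ so that it decides this extension and
lies below the required certificates, and then make it tight by induction. Limit
stages are immediate because supports are finite. As $m$ can be arbitrarily
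large, the last assertion follows too. \fin

So we may force with the set $P$ of tight assignments, and every triangular
assignment is included in a member of $P$.

A set $W$ of variables is {\it closed} if it includes every face which it meets,
and includes the faces and the domains of the certificates of each point in $W$.
A closed set $W$ is {\it strong} if every point outside $W$ has a face disjoint
from $W$. Unions of closed sets are closed, and intersections of strong sets are
strong. If $W$ is strong, so is $W\cup\Omega_\xi$. Let $P_W$ consist of the
members of $P$ with domain included in $W$. If $W$ is closed and $p\in P$, then
$p\rest W\in P_W$.

In this section and the next, models contain the iteration and the choice of
certificates. We also write $N$ for the set of variables in a model $N$.

\begin{lemma}\label{amalg}
(i) If $W$ is strong, $p\in P$ and $p\rest W\subseteq r\in P_W$, then $p\cup r$
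is triangular. Hence $P_W$ is a complete suborder of $P$, and the quotient
forcing over $\VV[g\rest W]$ is $\{p\in P:p\rest W\subseteq g\}$.

(ii) If $W$, $W'$ and $W\cup W'$ are strong, then every real which lies in both
$\VV[g\rest W]$ and $\VV[g\rest W']$ lies in $\VV[g\rest(W\cap W')]$.

(iii) $P$ is c.c.c. Every model is closed, and includes at most one face of any
point outside it. Hence a union of one or two models is strong.
\end{lemma}

\pf (i) List the points of $r$ first. For each remaining point of $p$, use the
depth of $p$ and a face disjoint from $W$. It follows that restriction is a
projection of $P$ onto $P_W$.

(ii) Let $\tau$ be a $P_W$-name and $\tau'$ a $P_{W'}$-name for the given subset
$x$ of $\omega$, and let $p\subseteq g$ force $\tau=\tau'$. It suffices to show
that $i\in x$ if and only if some $r\in P_W$ with $p\rest W\subseteq r$ and
$r\rest W'\subseteq g$ forces $i\in\tau$. One direction is clear. Suppose that
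such an $r$ exists and $i\notin x$. Choose $r'\in P_{W'}$ with
$(p\cup r)\rest W'\subseteq r'\subseteq g$ which forces $i\notin\tau'$. By (i)
for $W'$, the union $r\cup r'$ extends to a member of $P_{W\cup W'}$. By (i) for
$W\cup W'$, this member is compatible with $p$, a contradiction.

(iii) A face is definable from any of its nodes up to countably many
possibilities for each other node, since only the truncated coordinate varies.
So a model includes every face which it meets. Nodes from two different faces of
a point determine the point. Assume inductively that the proper initial segments
of the iteration are c.c.c. Then the sets of certificates are countable, so
models are closed, and the assertion about strong sets follows. Given a maximal
antichain $\mathcal M$, take a countable model $N$ containing it. By
elementarity $\mathcal M\cap N$ is maximal in $P\cap N=P_N$, and so by (i) it is
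maximal in $P$. Thus $\mathcal M$ is countable. \fin

\section{In the extension, (W) implies covering}

A union of three models need not be strong, because the three faces of a point
may lie in different models. Equation (\ref{eq}) then links the three parts of
the generic additively. We shall see that a splitting can exploit this link only
through homomorphisms.

\begin{lemma}\label{pex}
Let $K$ be a topological group, $G$ a discrete group, $c\in K$ and $y\in G$. For
$k=1,2,3$ let $\Gamma_k\subseteq K\times G$ be open, with dense projection to
$K$. Suppose that $y_1+y_2+y_3=y$ whenever $(x_k,y_k)\in\Gamma_k$ and
$x_1+x_2+x_3=c$. Then each $\Gamma_k$ is the graph of a partial function
$\gamma_k$, and there is a unique continuous homomorphism $L:K\rightarrow G$
such that $\gamma_k(x)-\gamma_k(x')=L(x-x')$ for all $k$ and all
$x,x'\in\dom(\gamma_k)$. For all $x_k\in\dom(\gamma_k)$,
\[
\gamma_1(x_1)+\gamma_2(x_2)+\gamma_3(x_3)=y+L(x_1+x_2+x_3-c).
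\]
\end{lemma}

\pf Let $O_k$ be the projection of $\Gamma_k$; it is open and dense. Any
$x_1\in O_1$ can be completed to a triple in $O_1\times O_2\times O_3$ with sum
$c$. So $\Gamma_1$ is the graph of a function, which is locally constant, and
similarly for $\Gamma_2$ and $\Gamma_3$.

Fix $v\in K$, and let $x_k\in O_k\cap(O_k-v)$ for $k=1,2$. Moving $x_1$ slightly
changes neither $\gamma_1(x_1)$ nor $\gamma_1(x_1+v)$, so we may assume that
$c-x_1-x_2-v\in O_3$. The hypothesis gives
\[
\gamma_1(x_1+v)+\gamma_2(x_2)=\gamma_1(x_1)+\gamma_2(x_2+v).
\]
By symmetry, $\gamma_k(x+v)-\gamma_k(x)$ depends on neither $k$ nor $x$. Call it
$L(v)$. Choosing $x$ with $x,x+v,x+v+v'\in O_1$ shows that $L$ is additive. It
vanishes near $0$ because $\gamma_1$ is locally constant. For the last formula,
compare with a triple whose sum is $c$. \fin

\begin{theorem}\label{rigid}
Let $P$ be an $\cA$-iteration, $S$ a ring, and $Y$ either $S$ or $S^{(\omega)}$.
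Let $M$ be a non-free $S$-module of cardinality at most $\aleph_3$ in the ground
model. If some condition forces $\Ext_S(M,Y)=0$, then $\cA$ covers $B(H,Y)$ for
some $S$-tower $H$.
\end{theorem}

\pf Since freeness in finite rank is absolute, $M$ is torsion-free and
$\aleph_1$-free. Take a presentation $\partial:S^{(I)}\rightarrow S^{(J)}$ with
$I\subseteq\omega_3$. Through a bijection between $\omega$ and $Y$, stage $0$ of
the generic gives $\varphi\in Y^I$. Let $p_0$ force $h\partial=\varphi$, where
$h$ is a name for an element of $Y^J$.

Take models $N_1,N_2,N_3$ containing all these objects, with union $U$, as in
Lemma \ref{three}. Let $H$, $B$ and $T$ be given by Lemma \ref{T} for
$\partial_U$. Partition $J\cap U$ into sets $J_k\subseteq N_k$. On
$S^{(I\setminus U)}$ we have
$\partial=\partial_U+\partial^1+\partial^2+\partial^3$, where $\partial^k$ maps
into $S^{(J_k)}$. Consider the following names for elements of $\hat B$:
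\[
d=T(\varphi\rest(I\setminus U)),\qquad \sigma_k=T(h\partial^k),\qquad
e=\sigma_1+\sigma_2+\sigma_3-d.
\]
By Lemma \ref{T}(ii), $p_0$ forces $e\in B$. For $j\in J_k$, the value $h(j)$ is
decided by a countable maximal antichain in $N_k$. So by Lemma \ref{T}(i),
\begin{quote}
$(*)$ for each $m$, every generic $g$ includes a member of $P_{N_k}$ which
decides $\sigma_k$ modulo $B_m$.
\end{quote}

Let $\Delta=\bigcap_{j\neq k}(N_j\cup N_k)$ be the set of variables which lie in
at least two of the $N_k$. It is strong. Fix a $P_\Delta$-generic
$g_\Delta\supseteq p_0$, let $\VV'=\VV[g_\Delta]$, and let $P'$ be the quotient
forcing. By absoluteness it is enough to prove that $\cA$ covers $B$ in $\VV'$.

Working in $\VV'$, let $\theta\geq1$ be the least ordinal for which
\begin{quote}
$(**)$ there are an accessible subgroup $C$ of $B$, an element $b\in B$, and
$p\in P'$ with domain in $U\cup\Omega_\theta$, such that $p$ forces
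$e\in b+\hat C$.
\end{quote}
The length of the iteration has this property, with $C=0$, so $\theta$ exists.
It is not a limit, since $p$ is finite. Fix $C$, $b$ and $p$ as in $(**)$.

Suppose first that $\theta=1$. The elements of $Y^{I\setminus U}$ which agree
with $p$ form a non-empty open set. By Lemma \ref{T}(iii) its image under $T$
includes a coset $y+\hat B_{n}$. Let $v\in B_n$ and $m\in\omega$. By $(*)$ there
is $r\in P'$, with domain in $U$, which extends $p\rest U$ and decides all three
$\sigma_k$ modulo $B_m$. If we add to $p\cup r$ arbitrary values at finitely many
more variables of stage $0$ outside $U$, we get a member of $P'$. In this way we
can force $d\equiv y$, and we can also force $d\equiv y+v$, modulo $B_m$. So
$v\in C+B_m$. Since $C$ is closed, $B_n\subseteq C$, and $\cA$ covers $B$.

It remains to rule out the case $\theta=\xi+1$ with $\xi\geq1$. The set
$E=\Delta\cup\Omega_\xi$ is strong. Fix a $P_E$-generic
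$g^*\supseteq g_\Delta\cup p\rest E$, and work in $\VV^*=\VV[g^*]$ with the
quotient forcing $P^*$. Then $p\in P^*$, and $\VV^*$ contains $d$ and (if $\xi$
is a successor) $c_\xi$.

Let $Z$ be the set of points of $p$ of stage $\xi$ which are outside $U$ but
have all their faces in $U$. By Lemma \ref{amalg}(iii), the faces of
$\zeta\in Z$ can be listed as $\Phi_1(\zeta),\Phi_2(\zeta),\Phi_3(\zeta)$, where
$\Phi_k(\zeta)$ is included in $N_k$ and is disjoint from the other two models
and from $E$. Let $A=A^\xi$, let $n$ be the depth of $p$ at $\xi$, and put
\[
K=(\hat A_n)^Z,\qquad K^0=(A_n)^Z .
\]
(If $Z$ is empty, as it is at a Cohen stage, then $K=0$, and the argument below
applies with all references to $A$ and $n$ omitted.) Let $u_k$ name the element
of $K$ whose $\zeta$th coordinate is the sum of the values of $g$ on the nodes
of $\Phi_k(\zeta)$ of level $\geq n$. By (\ref{eq}), $p$ forces
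$u_1+u_2+u_3=c$, where $c\in K$ is given in $\VV^*$ by
\[
c(\zeta)=c_\xi(\zeta)-p(\zeta)-\sum_k\sum_{j<n}p(\zeta[k,j]).
\]

Call $r\in P_{N_k}$ {\it $k$-adapted}, of {\it height} $l\geq n$, if
$p\rest N_k\subseteq r$, $r\rest E\subseteq g^*$, and the following holds for
each $\zeta\in Z$: the nodes of $\Phi_k(\zeta)$ of level $<l$ are in $\dom(r)$,
while those of level $\geq l$ are neither in $\dom(r)$ nor nodes of points of
$r$. Such an $r$ determines the coset of $(\hat A_l)^Z$ which contains $u_k$.
Denote this coset by $O(r)$. We have two sources of $k$-adapted conditions:
\begin{enumerate}
\item[($\alpha$)] $p\rest N_k$, extended by arbitrary values on the nodes of the
$\Phi_k(\zeta)$ with levels in $[n,l)$;
\item[($\beta$)] $t\rest N_k$, where $p\rest N_k\subseteq t\in P^*$ and
$Z\subseteq\dom(t)$.
\end{enumerate}

\noindent{\bf Claim 1.} {\it If $r_k$ is $k$-adapted, $x_k\in O(r_k)$ and
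$x_1+x_2+x_3=c$, then $t=p\cup r_1\cup r_2\cup r_3$ is included in a member of
$P^*$.}
\smallskip

The $r_k$ overlap only in $\Delta$, where they agree with $g^*$, so $t$ is a
function. Let $l$ be the least of their heights. Choose $s_0\in P_E$ with
$s_0\subseteq g^*$ which includes $t\rest E$ and a certificate for $(\zeta,l)$
for each $\zeta\in Z$. We show that $s\cup t$ is triangular whenever
$s_0\subseteq s\in P_E$. This suffices: the restrictions to $E$ of tight
extensions of $t$ are then dense below $s_0$, so one of them is included in
$g^*$. Order the points of $s\cup t$ in four groups.

First come the points of $s$, with the depth of $s$ and any face. Their nodes
lie in $E$, where $s\cup t$ agrees with $s$.

Second come the points $\zeta\in Z$. They are verified to depth $l$ because
$x_1+x_2+x_3=c$. Use $\Phi_k(\zeta)$, where $r_k$ has height $l$. This tail is
unassigned and disjoint from $E$. As $p$ is tight, it contains no node of
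another point of $Z$.

Third come the points of the $r_k$ outside $E$. Use the depth of $r_k$ and a
face disjoint from $E$. This face lies in $N_k$ and is disjoint from the other
two models, so its tail is unassigned. The tail contains no node of another
point of $r_k$, since $r_k$ is tight, and none of a point of $Z$, since $r_k$ is
adapted.

Last come the remaining points of $p$. Each has stage $\xi$ and a face disjoint
from $U$; use that face and the depth of $p$. All nodes of stage $\xi$ of the
points in the first three groups lie in $U$, and the tightness of $p$ takes care
of the fourth group. This proves Claim 1.

\medskip
\noindent{\bf Claim 2.} {\it In $\VV^*$ there is a continuous homomorphism
$L:K\rightarrow\hat B/\hat C$ such that $p\rest U$ forces in $P^*$ that}
\begin{equation}\label{linear}
e-b+\hat C=L(u_1+u_2+u_3-c).
\end{equation}
(In generic extensions $L$ is extended by continuity.)
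\smallskip

Fix $m$ and let $G=B/(C+B_m)$. Let $\Gamma^m_k$ be the union of the sets
$O(r)\times\{y+C+B_m\}$, where $y\in B$ and $r$ is a $k$-adapted condition which
forces in $P$ that $\sigma_k\equiv y$ modulo $B_m$.

This open set has dense projection. Indeed, every basic open subset of $K$ is
$O(r_k)$ for some $r_k$ as in ($\alpha$). For $j\neq k$ put $r_j=p\rest N_j$, so
that $O(r_j)=K$. By Claim 1 and $(*)$, some $t\in P^*$ extends $p\cup r_k$ and
is such that $t\rest N_k$ decides $\sigma_k$ modulo $B_m$. Now use ($\beta$),
noting that $O(t\rest N_k)\subseteq O(r_k)$.

By Claim 1 and $(**)$, Lemma \ref{pex} applies, with the image of $b+d$ in $G$
as the required sum. It gives homomorphisms $L^m:K\rightarrow B/(C+B_m)$. By
uniqueness they are compatible; let $L$ be their limit.

Let $g\supseteq p\rest U$ be $P^*$-generic. By ($\beta$) and $(*)$, for each $k$
it includes a $k$-adapted $r$ which decides $\sigma_k$ modulo $B_m$, and
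$u_k\in O(r)$. The last formula of Lemma \ref{pex} now gives (\ref{linear})
modulo $B_m$. Since $m$ is arbitrary, Claim 2 follows.

\medskip
\noindent{\bf Claim 3.} {\it $L$ maps $K^0$ into $B/C$, and $L\rest K^0$ belongs
to $\VV'$.}
\smallskip

Given $v\in K^0$, form $p_v$ from $p$ by subtracting $v(\zeta)$ from the value
at each $\zeta\in Z$. This does not affect the equations modulo $A_n$. Nor does
it affect any certificate that is needed, because the points of $p$ of later
stages lie in the closed set $U$. So $p_v\in P^*$. This condition extends
$p\rest U$ and forces $u_1+u_2+u_3=c+v$. Since $e\in B$ is forced,
(\ref{linear}) gives $L(v)\in B/C$.

For any one $k$, we can compute $L^m\rest K^0$ from the pairs in $\Gamma^m_k$
with first coordinate in the dense subgroup $K^0$. These pairs are definable
from $g^*\rest N_k$, $C$, and parameters in $\VV$. So if $g\supseteq g^*$ is
generic, then $L\rest K^0$, which is coded by a real, lies in
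$\VV[g\rest(N_k\cup\Delta)]$ for each $k$. The set
$N_1\cup\Delta=(N_1\cup N_2)\cap(N_1\cup N_3)$ is strong, and so is
$N_2\cup\Delta$. Their union is the strong set $N_1\cup N_2$, and their
intersection is $\Delta$. Lemma \ref{amalg}(ii) finishes the proof of Claim 3.

\medskip
Let $C'/C$ be the closure of $L[K^0]$ in $B/C$. By Claim 3, $C'$ belongs to
$\VV'$ and is accessible there: extend the chain for $C$ by one step for each
element of $Z$. By Claim 2, $p\rest U$ forces in $P^*$ that $e\in b+\hat C'$.
Some $s\subseteq g^*$ forces this fact over $\VV'$. Extend $s\cup p\rest U$ to a
member of $P^*$, and restrict it to the closed set $U\cup\Omega_\xi$. The result
is a member of $P'$ which witnesses $(**)$ for $\xi$, with $C'$ and $b$. This
contradicts the minimality of $\theta$. \fin

\begin{theorem}\label{model}
Assume $\VV=\LL[a]$, where $a\subseteq\omega$, and let $\cA$ be a non-empty
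countable set of filtered groups. There is a c.c.c.\ extension in which:
\begin{enumerate}
\item[(i)] if some member of $\cA$ has type $R$, then there is a non-free
Whitehead $R$-module of cardinality $\aleph_3$;
\item[(ii)] if $S$ is a ring, $Y$ is $S$ or $S^{(\omega)}$, and $\Ext_S(M,Y)=0$
for some non-free $M$, then $\cA$ covers $B(H,Y)$ for some $S$-tower $H$.
\end{enumerate}
\end{theorem}

\pf Add a set $X$ of $\aleph_3$ Cohen reals. Since
$\aleph_4^{\aleph_3}=\aleph_4$, the usual bookkeeping gives an $\cA$-iteration
of length $\omega_4$ which treats every $A\in\cA$ and every
$c:X^3\rightarrow\hat A$ of the final model. So $\D A$ holds there for all
$A\in\cA$, and Corollary \ref{DtoW} gives (i).

For (ii), choose $M$ of least cardinality $\lambda$. The vanishing of
$\Ext(-,Y)$ passes to submodules, so the submodules of $M$ of smaller
cardinality are free. The final model has the form $\LL[x]$ with
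$x\subseteq\omega_4$. If $\lambda\geq\aleph_4$, parts (ii)--(iv) of Theorem
\ref{known} give a non-free quotient $M_{\alpha+1}/M_\alpha$ with
$\Ext(M_{\alpha+1}/M_\alpha,Y)=0$, contrary to the choice of $\lambda$. Hence
$\lambda\leq\aleph_3$. So copies of $S$ and $M$ appear at some limit stage of
the iteration, and $M$ is not free there. The rest of the forcing is an
$\cA$-iteration over that intermediate model, and Theorem \ref{rigid} applies.
\fin

\section{Covering implies entailment}

In this section we work in ZFC. We begin with a $\lambda$-system analysis in the
manner of \cite{ES94}.

\begin{lemma}\label{analyse}
Let $M$ be a non-free Whitehead $R$-module. There are sets $J$ and $Z$ and, for
each $\zeta\in Z$, a group $A^\zeta$ of type $R$, an integer $n_\zeta\geq1$,
sets $J_{\zeta,k}\subseteq J$ and maps $u_{\zeta,k}:R^J\rightarrow\hat A^\zeta$
($1\leq k\leq n_\zeta$) such that:
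\begin{enumerate}
\item[(i)] for each $m$, the class of $u_{\zeta,k}(h)$ modulo $A^\zeta_m$ is
represented by a fixed $R$-linear function of finitely many $h(j)$ with
$j\in J_{\zeta,k}$;
\item[(ii)] for every $z$ there are $\zeta\in Z$ and models $N_k$ containing $z$
such that $\zeta\notin N_k$ and $J_{\zeta,k}\subseteq N_k$;
\item[(iii)] for any $a_\zeta\in\hat A^\zeta$ ($\zeta\in Z$) there is $h\in R^J$
such that $a_\zeta-\sum_ku_{\zeta,k}(h)\in A^\zeta$ for all $\zeta$.
\end{enumerate}
If $|M|\leq\aleph_2$, then $n_\zeta\leq2$ for all $\zeta$.
\end{lemma}

\pf Let $\partial:R^{(I)}\rightarrow R^{(J)}$ present $M$. We build a tree of
finite sequences $\eta$ of ordinals. To each $\eta$ we attach a submatrix
$\partial^\eta$, with rows $I_\eta$ and columns $J_\eta$, which presents a
non-free module $M_\eta$. We start with $\partial$ at the root.

When $\eta$ is reached, let $\lambda_\eta$ be the least cardinality of a
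non-free submodule of $M_\eta$. First cut $\partial^\eta$ down to the rows and
columns in a model of cardinality $\lambda_\eta$ which contains $\partial^\eta$
and includes such a submodule. The remaining rows are zero in the discarded
columns. If $\lambda_\eta=\aleph_0$, then $\eta$ is a leaf.

Otherwise, by Theorem \ref{known}(ii), $\lambda_\eta$ is regular, and there is a
continuous chain of models $N^\alpha_\eta$ ($\alpha<\lambda_\eta$) of
cardinality $<\lambda_\eta$, containing $\partial^\eta$ and exhausting
$I_\eta\cup J_\eta$, such that
\[
E_\eta=\{\alpha:(M_\eta\cap N_\eta^{\alpha+1})/(M_\eta\cap N_\eta^\alpha)
\mbox{ is not free}\}
\]
is stationary. For $\alpha\in E_\eta$, attach to
$\eta^\frown\langle\alpha\rangle$ the rows and columns of $\partial^\eta$ in
$N_\eta^{\alpha+1}\setminus N_\eta^\alpha$; they present the displayed quotient.
The cardinals $\lambda_\eta$ decrease along branches.

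Let $Z$ be the set of leaves, and $n_\zeta$ the length of $\zeta$. If
$\zeta\rest k=\eta^\frown\langle\alpha\rangle$, put
$J_{\zeta,k}=J_\eta\cap N^\alpha_\eta$. On $R^{(I_\zeta)}$ we then have
$\partial=\partial^\zeta+\sum_k\partial^{\zeta,k}$, where $\partial^{\zeta,k}$
maps into $R^{(J_{\zeta,k})}$. Let $A^\zeta$ and $T_\zeta$ be given by Lemma
\ref{T} for $\partial^\zeta$, and put
$u_{\zeta,k}(h)=T_\zeta(h\partial^{\zeta,k})$. Then (i) is clear.

The $I_\zeta$ are pairwise disjoint, and the $T_\zeta$ have open range. So,
given the $a_\zeta$, there is $\varphi\in R^I$ with
$a_\zeta-T_\zeta(\varphi\rest I_\zeta)\in A^\zeta$ for all $\zeta$. Writing
$\varphi=h\partial$ gives (iii).

For (ii), build $\zeta$ one term at a time. Given $\eta=\zeta\rest(k-1)$, not a
leaf, choose a model $N_k$ containing $z$, $\eta$ and the whole construction,
such that $N_k\cap\lambda_\eta$ is an ordinal $\alpha\in E_\eta$. Let $\alpha$
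be the next term. Then $\alpha\notin N_k$, and
$N^\alpha_\eta=\bigcup_{\beta<\alpha}N^\beta_\eta\subseteq N_k$. \fin

\begin{lemma}\label{convert}
With the data of Lemma \ref{analyse}, suppose that we have groups $B^\zeta$ of
type $S$, maps $v_{\zeta,k}:(R^J)^\omega\rightarrow\hat B^\zeta$, and a
countable set $\mathcal F$ of functions $R^s\rightarrow S^r$ (for various $s$
and $r$), such that:
\begin{enumerate}
\item[(1)] for all $\zeta,k,m$, the class of $v_{\zeta,k}(h_0,h_1,\ldots)$
modulo $B^\zeta_m$ is represented by a fixed member of $\mathcal F$ applied to a
fixed finite list of values $h_i(j)$ with $j\in J_{\zeta,k}$;
\item[(2)] for any $c_\zeta\in\hat B^\zeta$ ($\zeta\in Z$) there is $\bar h$
such that $c_\zeta-\sum_kv_{\zeta,k}(\bar h)\in B^\zeta$ for all $\zeta$.
\end{enumerate}
Then $\W S$ holds.
\end{lemma}

\pf Write $B^\zeta=B(H^\zeta,S)$. Call the function in (1), together with the
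list of pairs $(i,j)$, the recipe for $(\zeta,k,m)$, and let
$w_{\zeta,k,m}(\bar h)$ be its value. For $m=0$ we may use the zero function.
Let $t(\zeta,k,m)$ consist of $H^\zeta_m$ and the recipes for $(\zeta,k,m)$ and
$(\zeta,k,m+1)$. It belongs to any model which contains $\mathcal F$ and
includes $J_{\zeta,k}$, so (a) of Lemma \ref{build} holds. Given $\bar h$, the
element
\[
f(t)=w_{\zeta,k,m+1}(\bar h)-w_{\zeta,k,m}(\bar h)\in\Hom_S(H^\zeta_m,S)
\]
depends only on $t=t(\zeta,k,m)$. The sum of these elements over $m$ is
$v_{\zeta,k}(\bar h)$. So (2) gives (b) of Lemma \ref{build}. \fin

\begin{theorem}\label{transfer}
If the residue fields of $R$ are finite and $\CRS$ holds, then $\W R$ implies
$\W S$.
\end{theorem}

\pf Take the data of Lemma \ref{analyse}. Fix $\zeta$ and omit it from the
notation. The group $A$ covers some $B$ of type $S$, by means of a chain
$C_0\subseteq\dots\subseteq C_l$ and homomorphisms
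$L_i:A_{m_i}\rightarrow B/C_i$. Since $\hat A$ is compact, the continuous
extension of $L_i$ maps $\hat A_{m_i}$ onto $\hat C_{i+1}/\hat C_i$.

By subtracting coset representatives, define a continuous map
$\rho_i:\hat A\rightarrow\hat A_{m_i}$ with $\rho_i(u)-u\in A$. Choose a
continuous set-theoretic section $\tau_i:\hat B/\hat C_i\rightarrow\hat B$. (One
is obtained by choosing compatible sections of the maps
$B/B_m\rightarrow B/(B_m+C_i)$, by induction on $m$.) Let
$\Psi_i=\tau_iL_i\rho_i$.

Suppose $c\in B+\hat C_{i+1}$. Choose $a\in\hat A_{m_i}$ with
$c-\tau_iL_ia\in B+\hat C_i$. Whenever $a-\sum_ku_k\in A$, we have
$a-\sum_k\rho_i(u_k)\in A\cap\hat A_{m_i}=A_{m_i}$, and therefore
\[
c-\sum_k\Psi_i(u_k)\in B+\hat C_i .
\]
So one application of Lemma \ref{analyse}(iii) moves the remainder one step down
the chain, for all $\zeta$ at once. Now $B+\hat C_l=\hat B$ and $B+\hat C_0=B$.
Choosing $h_0,h_1,\ldots$ successively, we see that
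\[
v_k(\bar h)=\sum_{i<l}\Psi_{l-1-i}(u_k(h_i))
\]
satisfies (2) of Lemma \ref{convert}. (The length $l$ depends on $\zeta$, and
$\zeta$ ignores the $h_i$ with $i\geq l$.)

The $\Psi_i$ are uniformly continuous. So (1) holds with $\mathcal F$ the set of
functions $R^s\rightarrow S^r$ which factor through $(R/qR)^s$ for some
$q\neq0$. This set is countable because the $R/qR$ are finite. \fin

For rings which contain a field we can dispense with compactness.

\begin{lemma}\label{digits}
Let $R$ contain the prime field $F$, and let $V$ be a countable $F$-space.
Suppose that $V$ is finite-dimensional or $R$ is not small. For every
$A=B(H,R)$ there is a continuous $F$-linear surjection
$\Lambda=(\Lambda_n)_n:\hat A\rightarrow V^\omega$ which maps $A$ into
$V^{(\omega)}$. The $\Lambda_n$, viewed as functions on $R^r$, can be taken from
a countable set which does not depend on $H$.
\end{lemma}

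\pf Fix an enumeration of each $R^r$. Choose $m_0<m_1<\cdots$ so that the
$F$-span in $A$ of the first $n$ elements of $R^r$ meets $A_{m_n}$ trivially,
and $\dim A_{m_n}/A_{m_{n+1}}\geq\dim V$. This is possible by (\ref{graded}) and
because $\bigcap_mA_m=0$. There is then a linear map
$\Lambda_n:A/A_{m_{n+1}}\rightarrow V$ which kills those $n$ elements and maps
$A_{m_n}$ onto $V$. These requirements involve only $n$, $H_{m_n}$ and
$H_{m_{n+1}}$. There are countably many such triples, and we make one choice for
each. To see that $\Lambda$ is onto, choose $a_n\in A_{m_n}$ successively so that
$\Lambda_n(a_0+\dots+a_n)$ has a prescribed value, and take $\sum a_n$. \fin

\begin{theorem}\label{fields}
Let $R$ and $S$ contain the same prime field $F$. If $S$ is small or $R$ is not,
then $\W R$ implies $\W S$.
\end{theorem}

\pf Choose a prime element $q$ of $S$, with $S/qS$ finite-dimensional over $F$
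if possible. Let $V$ be an $F$-complement of $qS$ in $S$, and let every
$B^\zeta$ be $S$ with the $q$-adic filtration. With $\Lambda$ as in Lemma
\ref{digits} for $A^\zeta$, the map $\Psi_\zeta(u)=\sum_n\Lambda_n(u)q^n$ is an
additive surjection $\hat A^\zeta\rightarrow\hat B^\zeta$ which takes $A^\zeta$
into $B^\zeta$. Apply Lemma \ref{convert} with
$v_{\zeta,k}(\bar h)=\Psi_\zeta(u_{\zeta,k}(h_0))$. \fin

\section{Proofs of the main theorems}

What remains is to show that certain groups are not covered. If $B$ has type
$S$, its open subgroups are infinite and its finite subgroups are closed. So
$\cA$ does not cover $B$ provided that

\begin{quote}
$(\dagger)$ every continuous homomorphism $L:A_m\rightarrow B/C$, where
$A\in\cA$ and $C$ is finite, has finite range.
\end{quote}

\noindent{\sc proof of theorem \ref{main}. }Filter $\ZZ_{(p)}$ by the powers of
$p$, the polynomial rings by the powers of $x$, and $\ZZ$ by the products of the
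first $m$ primes. Let $\cA$ consist of the zero group and the rings in
$\mathcal T$ with these filtrations, and apply Theorem \ref{model}. Part (i)
deals with the rings in $\mathcal T$.

Let $S\in\mathcal R\setminus\mathcal T$ and let $B$ have type $S$. We check
$(\dagger)$ for $A=R\in\mathcal T$. Note that $A_m\cong R$ as a group.

\begin{itemize}
\item If $S=\QQ[x]$, then $C=0$ and the $B/B_j$ are torsion-free, while the open
subgroups of $A_m$ have finite index. So $L=0$.
\item If $S=\FF_p[x]$, then $L$ factors through $A_m/pA_m$, which is finite
since $R\neq S$.
\item If $S\subseteq\QQ$, then $B/C$ is an extension of a finite group by a free
$S$-module. So $L$ has finite range whenever $\Hom_\ZZ(R,S)=0$. The only other
case is $R=\ZZ$, $S=\ZZ_{(p)}$. There the discrete quotients of $A_m$ have
square-free order and those of $B/C$ are $p$-groups. So $pL=0$, and again the
range is finite.
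\end{itemize}
By Theorem \ref{model}(ii), $\W S$ fails.

Finally let $B=B(H,\ZZ^{(\omega)})$ for a $\ZZ$-tower $H$. Each $B/B_j$ has
finite exponent. For $A\in\cA$, a continuous homomorphism from $A_m$ to a
discrete group of finite exponent has finite range. By induction along the
chain, an accessible subgroup has finite image in every $B/B_j$. By
(\ref{graded}) no open subgroup has this property. So Theorem \ref{model}(ii)
gives the last assertion. \fin

\noindent{\sc proof of theorem \ref{class}. }Let $R$ and $S$ be any rings, coded
by a real $a$, and suppose that $\CRS$ fails. By absoluteness there is a group
$A\in\LL[a]$ of type $R$ which covers no group of type $S$, and this remains
true in generic extensions. Theorem \ref{model} for $\cA=\{A\}$ gives an
extension of $\LL[a]$ in which $\W R$ holds and $\W S$ fails. So $\CRS$ is
always necessary for entailment. Part (a) now follows from Theorem
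\ref{transfer} and the absoluteness of $\CRS$.

For (b), suppose first that $R\not\subseteq S$. Some prime is invertible in $R$
but not in $S$, so $\Hom_\ZZ(R,S)=0$. As above, $(\dagger)$ holds for $A=R$ with
any $q$-adic filtration. If instead $R$ is a proper subring of $S$, filter $R$
by the powers of a prime $q$ which is invertible in $S$ but not in $R$. The
discrete quotients of $A_m$ are $q$-groups, and those of a group of type $S$
have order prime to $q$. So $L=0$. In both cases $\CRS$ fails.

In (c), sufficiency is Theorem \ref{fields}. If the characteristics differ,
there is no non-zero additive map from an $R$-module to an $S$-module, so $\CRS$
fails. Suppose they agree, $R$ is small, and $S$ is not. Let $A$ be $R$ with the
$q$-adic filtration, where $R/qR$ is a residue field of finite degree, and let
$B$ have type $S$. Additive maps are linear over the prime field. By induction,
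every accessible subgroup of $B$ is a subspace with finite-dimensional image in
each $B/B_j$. But each $B_j/B_{j+1}$ is infinite-dimensional by (\ref{graded}).
So $A$ does not cover $B$, and $\CRS$ fails. \fin

\section{Appendix: $\aleph_3$ is best possible}

Lemma \ref{pex} needs three summands. With only two there are conversions which
are not homomorphisms, since
\[
\lfloor x\rfloor+\lceil y\rceil=x+y\qquad\mbox{whenever }x,y\in\QQ
\mbox{ and }x+y\in\ZZ .
\]
This identity gives a theorem of ZFC, which shows that for
$\mathcal T=\{\QQ[x]\}$ the witness in Theorem \ref{main} cannot be smaller in
any model.

\begin{theorem}
If there is a non-free Whitehead $\QQ[x]$-module of cardinality at most
$\aleph_2$, then there is a non-free Whitehead group.
\end{theorem}

\pf Take the data of Lemma \ref{analyse}, with all $n_\zeta\leq2$. For each
$\zeta$ let $\Lambda^\zeta:\hat A^\zeta\rightarrow\QQ^\omega$ be given by Lemma
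\ref{digits}. Let $B^\zeta$ be $\ZZ$ with the $2$-adic filtration, and put
\[
v_{\zeta,1}(\bar h)=\sum_n\lfloor\Lambda^\zeta_nu_{\zeta,1}(h_0)\rfloor2^n,
\qquad
v_{\zeta,2}(\bar h)=\sum_n\lceil\Lambda^\zeta_nu_{\zeta,2}(h_0)\rceil2^n,
\]
omitting the second map if $n_\zeta=1$. Then (1) of Lemma \ref{convert} holds.

Given $2$-adic integers $c_\zeta=\sum_n\varepsilon_{\zeta,n}2^n$ with
$\varepsilon_{\zeta,n}\in\{0,1\}$, choose $a_\zeta$ with
$\Lambda^\zeta_na_\zeta=\varepsilon_{\zeta,n}$ for all $n$. Let $h_0$ be given
by Lemma \ref{analyse}(iii). For each $\zeta$ we have
$\sum_k\Lambda^\zeta_nu_{\zeta,k}(h_0)=\varepsilon_{\zeta,n}$ for all but
finitely many $n$, and by the identity above this remains true after rounding.
Hence $c_\zeta-\sum_kv_{\zeta,k}(\bar h)\in\ZZ$, which is (2). \fin

\end{document}
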